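\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Hom}{\mathord{\mathrm{Hom}}}
\newcommand{\Ext}{\mathord{\mathrm{Ext}}}
\newcommand{\Der}{\mathord{\mathrm{Der}}}
\newcommand{\End}{\mathord{\mathrm{End}}}
\newcommand{\Sym}{\mathord{\mathrm{Sym}}}
\newcommand{\Prim}{\mathord{\mathscr{P}}}
\newcommand{\Univ}{\mathord{\mathscr{U}}}
\newcommand{\gr}{\mathord{\mathrm{gr}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ten}{\mathbin{\otimes}}
\newcommand{\cu}{\mathord{\epsilon}}
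\newcommand{\cm}{\mathord{\Delta}}

\begin{document}

\title[On the Cartier-Milnor-Moore theorem]
      {On the Cartier-Milnor-Moore theorem for Rinehart bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moerdijk and Mr\v{c}un proved that a cocomplete Rinehart bialgebra is
the universal enveloping algebra of its primitive elements, provided
that all subquotients of its primitive filtration are projective.
We show that over a smooth algebra it is enough for the bialgebra
itself to be projective, with a finitely generated module of primitive
elements. This fails over the cusp. Over an arbitrary commutative
algebra of characteristic zero, we extend their equivalence of
categories from projective to pure Lie-Rinehart algebras, which
include all the flat ones.
\end{abstract}

\maketitle

\section{Rinehart bialgebras} \label{sec1}

We fix a field $k$ of characteristic $0$ and a commutative unital
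$k$-algebra $R$. Unadorned tensor products are formed over $R$, with
respect to left module structures.
Rinehart bialgebras were given their name by Moerdijk and Mr\v{c}un,
who proved that the universal enveloping algebra identifies projective
Lie-Rinehart algebras with cocomplete graded projective Rinehart
bialgebras \cite[Theorem 4.1]{MM}. For $R=k$ this is the theorem of
Cartier and Milnor-Moore \cite{Car,MilMoo}, and the case where $R$ is
a field extension of $k$ had been studied by Nichols \cite{Nic}.
The theorem has since been carried over to sheaves \cite{MS}, while
\cite{KM} treats Hopf algebroids over a manifold which have zero
anchor but need not be cocomplete.

Graded projectivity is a condition on infinitely many subquotients of
the bialgebra, and as far as we know it has not been weakened for
general anchors. We will replace it by a single exactness condition,
which allows modules that are not even flat (Theorem \ref{theo3.2}).
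Our main result is that over a smooth algebra it follows from the
projectivity of the bialgebra alone, as soon as the primitive elements
form a finitely generated module (Theorem \ref{theo5.1}). The present
section sets up the notation.

A {\em Lie-Rinehart algebra} over $R$ is an $R$-module $L$ with a
$k$-bilinear Lie bracket and an $R$-linear map of Lie algebras
$\rho\!:L\to\Der_{k}(R)$, the {\em anchor}, such that
$[X,rY]=r[X,Y]+X(r)Y$, where $X(r)=\rho(X)(r)$. Its universal
enveloping algebra $U=\Univ(R,L)$ is generated by the algebra $R$ and
the Lie algebra $L$, subject to $r\cdot X=rX$ and $[X,r]=X(r)$. Let
$\bar{U}_{(n)}$ be the span of the products $X_{1}\cdots X_{m}$ with
$X_{i}\in L$ and $1\leq m\leq n$. The modules
$U_{(n)}=R\oplus\bar{U}_{(n)}$ filter $U$, and there is a canonical
surjection
$$ \theta\!:\Sym(L)\to\gr(U) $$
from the symmetric algebra of $L$ over $R$. By Rinehart's theorem
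\cite{Rin}, $\theta$ is an isomorphism if $L$ is projective.

A {\em Rinehart bialgebra} over $R$ is a $k$-algebra $A$ containing
$R$ as a unital subalgebra, together with a cocommutative coalgebra
structure $(\cm,\cu)$ on the left $R$-module $A$. One requires that
$\cm$ is a unital homomorphism into the algebra of those tensors
$\sum a\ten b$ for which $\sum ar\ten b=\sum a\ten br$ for all
$r\in R$, and that $\cu(1)=1$ and $\cu(ab)=\cu(a\cu(b))$.
We write $\cm(a)=\sum a_{(1)}\ten a_{(2)}$.
On $\bar{A}=\ker\cu$ we have the reduced coproduct
$\delta(a)=\cm(a)-a\ten 1-1\ten a$ and its iterates
$$ \delta_{n}\!:\bar{A}\to\bar{A}^{\ten n}\;,\qquad
   \delta_{1}=\mathrm{id}\;,\quad \delta_{2}=\delta\;. $$
Put $A_{n}=R\oplus\ker\delta_{n+1}$. The bialgebra $A$ is
{\em cocomplete} if it is the union of the $A_{n}$, and {\em graded
projective} if all the $A_{n+1}/A_{n}$ are projective. We call $A$
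{\em flat} or {\em projective} if it is so as a left $R$-module.
The module $\Prim(A)=\ker\delta$ of primitive elements is a
Lie-Rinehart algebra, and $\Univ$ is left adjoint to $\Prim$
\cite{MM}. We denote the unit and the counit of the adjunction by
$$ \alpha_{L}\!:L\to\Prim(\Univ(R,L))\;,\qquad
   \beta_{A}\!:\Univ(R,\Prim(A))\to A\;. $$

The algebra $A$ acts on $R$ by $a(r)=\cu(ar)$. Applying $\cu\ten 1$ to
$\cm(ar)=\cm(a)(r\ten 1)$ gives the first of the identities
\begin{equation} \label{eq1}
ar=\sum a_{(1)}(r)\,a_{(2)}\;,\qquad
a(rs)=\sum a_{(1)}(r)\,a_{(2)}(s)\;,
\end{equation}
and the second follows from it. For a commutative $R$-algebra $B$, the
module $\Hom_{R}(A,B)$ is a commutative $B$-algebra under convolution.
We write $A^{\ast}=\Hom_{R}(A,R)$. By (\ref{eq1}), the map
$$ t\!:R\to A^{\ast}\;,\qquad t(r)(a)=a(r)\;, $$
is a homomorphism of $k$-algebras.

\begin{lem} \label{lem1.1}
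Let $A$ be cocomplete and let $B$ be a commutative $R$-algebra.
\begin{enumerate}
\item [(i)] A square matrix over $\Hom_{R}(A,B)$ is invertible if its
value at $1\in A$ is.
\item [(ii)] If $\tau\!:B\to\Hom_{R}(A,B)$ is a homomorphism of
$k$-algebras with $\tau(b)(1)=b$, then $b\mapsto\tau(b)(a)$ is a
differential operator on $B$ for every $a\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
A product of $n+1$ elements of $\Hom_{R}(A,B)$ which vanish at $1$
vanishes on $A_{n}$. Hence geometric series in such elements are
finite on each element of $A$, which gives (i). For (ii), take
$a\in A_{n}$ and put $D_{\varphi}(b)=(\varphi\,\tau(b))(a)$ for
$\varphi\in\Hom_{R}(A,B)$. Then
$[D_{\varphi},b]=D_{\varphi(\tau(b)-b)}$, so all $(n+1)$-fold
commutators with elements of $B$ vanish.
\end{proof}

We will often change the base ring. Suppose that $S$ is a commutative
$R$-algebra whose $R$-module structure extends to an $A$-module
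structure, with $a(1)=\cu(a)$ and
$a(ss')=\sum a_{(1)}(s)a_{(2)}(s')$. Then the $S$-coalgebra
$A_{S}=S\ten A$ is a Rinehart bialgebra over $S$ for the usual smash
product
$$ (s\ten a)(s'\ten b)=\sum s\,a_{(1)}(s')\ten a_{(2)}b\;. $$
It is cocomplete, flat or projective whenever $A$ is.
If $A$ is cocomplete, it acts on $R$ by differential operators, and
these extend uniquely to localizations and, for noetherian $R$, to
completions. The construction therefore applies to all such rings. We
write $A_{\fq}$ for the localization at a prime ideal $\fq$.
For any commutative $R$-algebra $S$, with or without an action, we
denote by $\Prim(S\ten A)$ the kernel of $1\ten\delta$. It equals
$S\ten\Prim(A)$ if $S$ is flat over $R$.

A cocomplete graded projective Rinehart bialgebra is projective. Over
a singular ring the converse is false, and so is the
Cartier-Milnor-Moore theorem for projective bialgebras.

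\begin{ex} \label{ex1.2} \rm
(1)
Let $R=k[x]/(x^{2})$ and $A=\End_{k}(R)$. Then
$A\ten A=\Hom_{k}(R\ten_{k}R,R)$, and the second formula in
(\ref{eq1}) defines a Rinehart bialgebra structure on the free
$R$-module $A$. It is cocomplete, since the kernel of the
multiplication $A^{\ast}=R\ten_{k}R\to R$ is nilpotent. The primitive
elements are the derivations. They preserve the ideal $(x)$, so
$\beta_{A}$ is not surjective.

(2)
Let $A$ be the ring of differential operators on the cusp
$R=k[x^{2},x^{3}]$. By Kr\"{a}hmer and Mahaman \cite{KrM}, the same
formula makes $A$ a cocomplete Rinehart bialgebra. By Ben-Zvi and
Nevins \cite[Section 2]{BN}, $A$ is flat, and $M\ten A$ is the module
of differential operators $R\to M$ for every $R$-module $M$. Hence
$(\prod M_{i})\ten A\to\prod(M_{i}\ten A)$ is always injective. Thus
$A$ is a countably generated flat Mittag-Leffler module, and so it is
projective \cite{RG}. The module $\Prim(A)=k[x]\,x\partial$ is
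finitely generated, but not projective. It preserves the ideal
$(x^{2},x^{3})$, while $\partial^{2}-2x^{-1}\partial\in A$ does not.
Again $\beta_{A}$ is not surjective.
\end{ex}

\section{Pure Lie-Rinehart algebras} \label{sec2}

For a Lie-Rinehart algebra $K$ with zero anchor, Cohn \cite{Coh}
showed that $\theta$ is an isomorphism with no condition on the module
$K$. Symmetrization is then an isomorphism $\Sym(K)\to\Univ(R,K)$ of
$R$-modules, so $K$ is a direct summand of $\Univ(R,K)$. Some
non-projective cases with non-zero anchor, coming from Poisson
hypersurfaces, are treated in \cite{LOV}. In this section we single
out a class which contains the Lie-Rinehart algebras of both Rinehart
and Cohn.

\begin{dfn} \label{dfn2.1} \rm
A Lie-Rinehart algebra $L$ over $R$ is {\em pure} if the map
$L\ten M\to\Univ(R,L)\ten M$ is injective for every $R$-module $M$.
\end{dfn}

\begin{ex} \label{ex2.2} \rm
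The map $L\to\Univ(R,L)$ itself need not be injective, so no
Cartier-Milnor-Moore theorem can cover all Lie-Rinehart algebras.
Take $R=k[x,y,z]/(x,y,z)^{2}$, and let $L$ have the $k$-basis
$X,Y,W,Z$, with $[X,Y]=W$ and with $W,Z$ central. Put
$$ yY=Z\;,\quad zX=xW=-Z\;,\quad X(x)=y\;,\quad Y(x)=z\;, $$
and let all other products and actions between $x,y,z$ and $X,Y,W,Z$
be zero. The anchor is an $R$-linear map of Lie algebras. The only
non-trivial instances of the Leibniz rule are $[X,xY]=xW+yY$ and
$[Y,xX]=-xW+zX$, and both read $0=0$. In $\Univ(R,L)$, however,
$$ Z=y\cdot Y=(X\cdot x-x\cdot X)\cdot Y=X\cdot(xY)-(xX)\cdot Y=0\;. $$
\end{ex}

For primitive elements $X_{1},\ldots,X_{m}$ of a Rinehart bialgebra,
$\cm(X_{1}\cdots X_{m})$ is the sum of the tensors $X_{I}\ten X_{J}$
over all pairs of complementary subsets $I,J$ of $\{1,\ldots,m\}$,
where $X_{I}$ is the ordered product. It follows that
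\begin{equation} \label{eq2}
\delta_{m}(X_{1}\cdots X_{m})=
\sum_{\sigma\in\Sigma_{m}}X_{\sigma(1)}\ten\cdots\ten X_{\sigma(m)}\;,
\qquad \delta_{m+1}(X_{1}\cdots X_{m})=0\;.
\end{equation}
In particular, $\Univ(R,L)$ is always cocomplete. Our use of
(\ref{eq2}) here and in Section \ref{sec3} follows the classical
proofs over a field (see \cite{Car}).

\begin{lem} \label{lem2.3}
Let $U=\Univ(R,L)$, and let $f\!:U\to A$ be a morphism of Rinehart
bialgebras. Let $M$ be an $R$-module such that the induced maps
$L^{\ten m}\ten M\to\bar{A}^{\ten m}\ten M$ are injective for all
$m\geq 1$. Then for every $n\geq 0$ the kernel of
$$ \delta_{n+1}f\ten 1\!:\bar{U}\ten M\to\bar{A}^{\ten(n+1)}\ten M $$
is the image of $\bar{U}_{(n)}\ten M$. If the hypothesis holds for
$M=R$, then $f$ is injective and $\theta$ is an isomorphism.
\end{lem}

\begin{proof}
By (\ref{eq2}), $\delta_{m}f$ induces a map
$d_{m}\!:\bar{U}_{(m)}/\bar{U}_{(m-1)}\to\bar{A}^{\ten m}$, and
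$d_{m}\theta$ is the composite
$$ \Sym^{m}(L)\to L^{\ten m}\to\bar{A}^{\ten m}\;, $$
in which the first map is the sum over all permutations. That map is
split injective in characteristic $0$, so $d_{m}\theta\ten 1_{M}$ is
injective. Since $\theta$ is surjective, both $\theta\ten 1_{M}$ and
$d_{m}\ten 1_{M}$ are injective. If $m>n$, an element of
$\bar{U}_{(m)}\ten M$ killed by $\delta_{n+1}f\ten 1$ is also killed
by $\delta_{m}f\ten 1$, and therefore comes from
$\bar{U}_{(m-1)}\ten M$. This gives one inclusion by descending
induction, and the other is (\ref{eq2}). The injectivity of $f$ is the
case $n=0$.
\end{proof}

We claim no novelty for part (i) of the next proposition (compare
\cite[Section 2.9]{BD}), but include a proof by the Koszul complex, in
the spirit of \cite{Hig}.

\begin{prop} \label{prop2.4}
Let $L$ be a Lie-Rinehart algebra over $R$.
\begin{enumerate}
\item [(i)] If $L$ is flat, then $\theta$ is an isomorphism,
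$\Univ(R,L)$ is flat and $L$ is pure.
\item [(ii)] If $\rho(L)$ is flat, then $L$ is pure.
\end{enumerate}
\end{prop}

\begin{proof}
The free $R$-module $L'=R\ten_{k}L$ is a Lie-Rinehart algebra with
$$ [r\ten X,s\ten Y]=rs\ten[X,Y]+rX(s)\ten Y-sY(r)\ten X\;, $$
and it maps onto $L$. The kernel $N$ is an ideal with zero anchor, so
it commutes with $R$ in $U'=\Univ(R,L')$. Hence $NU'$ is a two-sided
ideal, equal to the image of the multiplication map
$\mu\!:N\ten U'\to U'$, and $U=\Univ(R,L)$ is the quotient $U'/NU'$.
By Rinehart's theorem, $\gr(U')=\Sym(L')$.

(i) The Koszul complex
$$ \Lambda^{2}N\ten\Sym(L')\to N\ten\Sym(L')\to\Sym(L') $$
is exact. Indeed, $L$ is a filtered colimit of finitely generated free
modules $F_{i}$, so the extension $L'$ of $L$ by $N$ is a filtered
colimit of split extensions $N\oplus F_{i}$ of $R$-modules. For a
split extension, the de Rham differential of $\Sym(N)$ provides a
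homotopy.

Now let $u\in NU'\cap U'_{(m)}$, and write $u=\mu(w)$ with
$w\in N\ten U'_{(j)}$. If $j\geq m$, the class of $w$ in
$N\ten\Sym^{j}(L')$ is a Koszul cycle. It is therefore also the class
of a sum of elements
$$ X\ten Yv-Y\ten Xv-[X,Y]\ten v\;,\qquad
   X,Y\in N\;,\quad v\in U'_{(j-1)}\;. $$
These are killed by $\mu$, and subtracting them lowers $j$. We may
thus take $j=m-1$. This shows that $\gr(NU')=N\Sym(L')$, that is,
$\gr(U)=\Sym(L)$. The symmetric powers of a flat module are flat, so
$U$ and $U/U_{(1)}$ are flat. Since $U_{(1)}=R\oplus L$, it follows
that $L$ is pure.

(ii) Put $F=\rho(L)$, and let $K\subset L$ and $K'\subset L'$ be the
kernels of the anchors. Put $Z=\Univ(R,K)$ and $Z'=\Univ(R,K')$. These
algebras contain $R$ in their centres, and $Z=Z'/NZ'$. As $F$ is flat
and $L'$ is pure, the map $K'\to U'$ stays injective after tensoring
with any module. By Lemma \ref{lem2.3}, $Z'$ is a subalgebra of $U'$.

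Filter $U'$ by the left $Z'$-modules $G_{n}=Z'U'_{(n)}$.
Multiplication gives surjections
$$ Z'\ten\Sym^{n}(F)\to G_{n}/G_{n-1}\;. $$
They are also injective. To see this, compose $\cm$ with the map
$U'\ten U'\to U'\ten\Univ(R,F)$. By (i) for $F$, this induces a map
$G_{n}/G_{n-1}\to U'\ten\Sym^{n}(F)$. Its composite with the above
surjection is the inclusion $Z'\to U'$ tensored with the flat module
$\Sym^{n}(F)$.

Thus the left $Z'$-modules $G_{n}/G_{n-1}$ are flat. For any
$R$-module $M$, the module
$$ M\ten U=(M\ten Z)\ten_{Z'}U' $$
is therefore filtered by the submodules $(M\ten Z)\ten_{Z'}G_{n}$,
with subquotients $M\ten Z\ten\Sym^{n}(F)$. Suppose that
$\xi\in M\ten L$ vanishes in $M\ten U$. Looking at the subquotient for
$n=1$, which has $M\ten F$ as a direct summand, we see that $\xi$
comes from $M\ten K$. But $M\ten K\to M\ten Z\subset M\ten U$ is
injective by Cohn's theorem, so $\xi=0$.
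\end{proof}

\begin{ex} \label{ex2.5} \rm
(1)
Over a Dedekind domain, or more generally a Pr\"{u}fer domain, every
Lie-Rinehart algebra is pure, because $\rho(L)$ is torsion-free.

(2)
If $R$ is a smooth $k$-algebra, or the algebra of smooth functions on
a manifold, then $\Der_{k}(R)$ is projective. So every Lie-Rinehart
algebra with surjective anchor is pure, whatever the kernel of the
anchor may be.
\end{ex}

\section{Pure Rinehart bialgebras} \label{sec3}

The corresponding condition on a bialgebra says that taking primitive
elements commutes with tensor products.

\begin{dfn} \label{dfn3.1} \rm
A Rinehart bialgebra $A$ over $R$ is {\em pure} if the sequence
\begin{equation} \label{eq3}
0\to\Prim(A)\ten M\to\bar{A}\ten M
\xrightarrow{\;\delta\ten 1\;}\bar{A}\ten\bar{A}\ten M
\end{equation}
is exact for every $R$-module $M$.
\end{dfn}

\begin{theo} \label{theo3.2}
For any commutative $k$-algebra $R$, the functors $\Univ$ and $\Prim$
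give an equivalence between pure Lie-Rinehart algebras and cocomplete
pure Rinehart bialgebras. For such a bialgebra,
$A_{n}/A_{n-1}\cong\Sym^{n}(\Prim(A))$ for all $n\geq 1$. The flat
Lie-Rinehart algebras correspond to those cocomplete Rinehart
bialgebras $A$ for which $A$ and $\Prim(A)$ are flat.
\end{theo}

The theorem of Moerdijk and Mr\v{c}un is the special case in which
$\Prim(A)$ is projective. Over a ring of weak global dimension at most
$2$, the kernel of a map between flat modules is flat, and so no
hypothesis on $\Prim(A)$ is needed:

\begin{cor} \label{cor3.3}
If $R$ has weak global dimension at most $2$, then every cocomplete
flat Rinehart bialgebra $A$ over $R$ is pure, and $\beta_{A}$ is an
isomorphism.
\end{cor}

\begin{proof}[Proof of Theorem \ref{theo3.2}]
Let $L$ be pure. Then Lemma \ref{lem2.3} applies to the identity of
$U=\Univ(R,L)$ and to every $M$. For $n=1$ it shows that $\alpha_{L}$
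is an isomorphism and that $U$ is pure. For $M=R$ it shows that
$U_{n}=U_{(n)}$, with subquotients $\Sym^{n}(L)$.

In the other direction, let $A$ be cocomplete and put $P=\Prim(A)$.
Assume only that (\ref{eq3}) is exact whenever $M$ is a tensor product
of copies of $P$ and $\bar{A}$. This holds if $A$ is pure, and also if
$A$ and $P$ are flat. We show that $\beta_{A}$ is an isomorphism. By
the assumption, all the maps
$$ P^{\ten i}\ten\bar{A}^{\ten j}\to\bar{A}^{\ten(i+j)} $$
are injective, and we regard them as inclusions. In particular,
$\beta_{A}$ is injective by Lemma \ref{lem2.3}.

Let $a\in\ker\delta_{n+1}$ with $n\geq 1$. The tensor
$w=\delta_{n}(a)$ is symmetric, and it is killed by $\delta$ applied
to any one factor. If $w\in P^{\ten i}\ten\bar{A}^{\ten(n-i)}$ with
$i<n$, then the exactness of (\ref{eq3}) for
$M=P^{\ten i}\ten\bar{A}^{\ten(n-i-1)}$ gives
$w\in P^{\ten(i+1)}\ten\bar{A}^{\ten(n-i-1)}$. Hence $w$ is a sum of
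tensors $X_{1}\ten\cdots\ten X_{n}$ with $X_{i}\in P$. Let $u$ be the
corresponding sum of the products $X_{1}\cdots X_{n}/n!$. Then
$\delta_{n}(a-u)=0$ by (\ref{eq2}). By induction on $n$ the image of
$\beta_{A}$ contains every $A_{n}$, so $\beta_{A}$ is surjective.

If $A$ is pure, it follows that $P$ is pure, and the equivalence is
established. If $A$ and $P$ are flat, then $P$ is pure by Proposition
\ref{prop2.4}, and hence so is $A\cong\Univ(R,P)$. Conversely, by the
same proposition, a flat $L$ is pure and has a flat enveloping
algebra.
\end{proof}

\section{Stable ideals} \label{sec4}

In this section $R$ is a local ring with maximal ideal $\fm$, and $A$
is a cocomplete projective Rinehart bialgebra over $R$. By Kaplansky's
theorem, $\bar{A}$ is free.

An ideal $I\subset R$ is {\em stable} if $a(I)\subset I$ for all
$a\in A$. In that case $A$ acts on $R/I$, and we have the bialgebra
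$A_{R/I}$. Sums of stable ideals are stable, and by (\ref{eq1}) so are
products. In particular there is a largest proper stable ideal, which
one may think of as the ideal of the orbit of the closed point. If it
is zero, we say that $R$ is {\em $A$-simple}.

A {\em weak action} of $A$ on an $R$-module $M$ is an $R$-linear map
$A\to\End_{k}(M)$ which sends $1$ to the identity and satisfies
$a(rm)=\sum a_{(1)}(r)a_{(2)}(m)$. It need not be multiplicative. By
(\ref{eq1}), every $A$-module has a weak action. The following lemma
is a form of the familiar fact that a coherent module with a
connection is locally free; see \cite{Skr} for results of this kind
about Hopf algebras.

\begin{lem} \label{lem4.1}
If $R$ is $A$-simple, then every finitely generated $R$-module with a
weak action of $A$ is free.
\end{lem}

\begin{proof}
Let $e_{1},\ldots,e_{n}$ be a minimal set of generators, and let
$I\subset\fm$ be the ideal generated by the coefficients of all the
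relations between them. Since $\bar{A}$ is projective, there are
$\mu_{ij}\in A^{\ast}$ such that $a(e_{i})=\sum_{j}\mu_{ij}(a)e_{j}$
and $(\mu_{ij}(1))$ is the identity matrix. Applying the elements of
$A$ to a relation $\sum s_{i}e_{i}=0$, we find that
$\sum_{i}t(s_{i})\mu_{ij}$ lies in the ideal $\Hom_{R}(A,I)$ of
$A^{\ast}$ for every $j$. The matrix $(\mu_{ij})$ is invertible by
Lemma \ref{lem1.1}, so each $t(s_{i})$ lies in this ideal as well.
Thus $I$ is stable, and $I=0$.
\end{proof}

We next show that the orbits in a smooth space are smooth. For an
algebra generated by vector fields this is classical, but we do not
yet know that $A$ is generated in this way. The proof replaces an
ideal $(f_{1},\ldots,f_{c})$ by the single function $\sum y_{j}f_{j}$,
a device used for Bernstein-Sato polynomials by Musta\c{t}\u{a}
\cite{Mus}.

\begin{prop} \label{prop4.2}
Let $R=k[[x_{1},\ldots,x_{d}]]$, and let $\fp$ be the largest proper
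stable ideal of $R$. Then $S=R/\fp$ is a power series ring over $k$.
\end{prop}

\begin{proof}
Choose the coordinates so that $x_{1},\ldots,x_{l}$ lie in $\fp$ and
span $(\fp+\fm^{2})/\fm^{2}$. Then $\fp$ is generated by
$x_{1},\ldots,x_{l}$ and $\fp'=\fp\cap k[[x_{l+1},\ldots,x_{d}]]$, and
$\fp'\subset\fm^{2}$. Suppose that $\fp'\neq 0$, and let $f_{1}$ be a
non-zero element of $\fp'$ of least order $\nu\geq 2$. Writing
$\partial_{i}=\partial/\partial x_{i}$, we note that
\begin{equation} \label{eq4}
\text{no $f\in f_{1}+\fm\fp$ has $\partial_{i}f\in\fp$ for all $i$.}
\end{equation}
Indeed, setting $x_{1}=\cdots=x_{l}=0$ sends $\fp$ to $\fp'$, and
sends $f$ to a series of order $\nu$. One of the derivatives of this
series has order $\nu-1$, and so is not in $\fp'$.

Extend $f_{1}$ to a set of generators $f_{1},\ldots,f_{c}$ of $\fp$,
and put
$$ g=y_{1}f_{1}+\cdots+y_{c}f_{c}\in R[y]=R[y_{1},\ldots,y_{c}]\;. $$
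Since $\fp$ is stable and $\bar{A}$ is projective, there is a matrix
$\mu$ over $A^{\ast}$, with $\mu(1)$ the identity, such that
$t(f_{j})=\sum_{i}\mu_{ji}f_{i}$. By Lemma \ref{lem1.1}(i), we can
extend $t$ to a homomorphism
$$ \tau\!:R[y]\to\Hom_{R}(A,R[y])\;,\qquad
   \tau(y_{j})=\sum_{i}y_{i}\,(\mu^{-1})_{ij}\;. $$
By construction $\tau(g)=g$. Hence the maps
$\tilde{a}\!:h\mapsto\tau(h)(a)$, for $a\in A$, commute with
multiplication by $g$. They are differential operators on $R[y]$ by
Lemma \ref{lem1.1}(ii). Let $\mathscr{C}$ be the algebra of operators
which they generate. It contains $R$.

The operators $\tilde{a}$ preserve the module
$V=Ry_{1}\oplus\cdots\oplus Ry_{c}$ and its submodule $\fp V$, and
they define a weak action of $A_{S}$ on $V/\fp V=S^{c}$. Let
$J\subset S^{c}$ be the image of $\sum_{i}\mathscr{C}(\partial_{i}g)$.
The weak action descends to $S^{c}/J$, and $S$ is $A_{S}$-simple, so
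$S^{c}/J$ is free by Lemma \ref{lem4.1}.

We claim that some element of $J$ has a unit as its first coordinate.
Otherwise the first coordinate modulo $\fm$ defines a map
$S^{c}/J\to k$, which lifts to a map $S^{c}/J\to S$. This gives
$s_{1},\ldots,s_{c}\in R$, congruent to $1,0,\ldots,0$ modulo $\fm$,
with $\sum_{j}s_{j}\partial_{i}f_{j}\in\fp$ for all $i$. Then
$f=\sum s_{j}f_{j}$ contradicts (\ref{eq4}).

Thus there are $D_{i}\in\mathscr{C}$ such that the coefficient of
$y_{1}$ in $u=\sum D_{i}(\partial_{i}g)\in V$ is a unit. Pass to the
completion
$$ B=k[[x_{1},\ldots,x_{d},y_{1}-1,y_{2},\ldots,y_{c}]] $$
of $R[y]$, in which $u$ is invertible. The differential operator
$Q=u^{-1}\sum D_{i}\partial_{i}$ on $B$ satisfies
$$ Q(g^{n+1})=(n+1)g^{n}\qquad(n\geq 0)\;, $$
because each $D_{i}$ commutes with $g$. But $g$ is non-zero, and since
$f_{1}\in\fm^{2}$ it lies in the square of the maximal ideal of $B$.
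This contradicts Proposition \ref{propA.1}. Hence $\fp'=0$.
\end{proof}

\begin{rem} \label{rem4.3} \rm
Let $R$ be regular, and suppose that $P=\Prim(A)$ has finite rank.
Finitely many elements spanning $P$ over the fraction field lie in a
finitely generated free summand of $\bar{A}$, which then contains $P$.
So $P$ is the kernel of a map between finitely generated free modules.
It is therefore finitely generated and reflexive,
$$ P=\bigcap_{\hgt\fq\leq 1}P_{\fq}\;, $$
and $P_{\fq}$ has depth at least $2$ if $\hgt\fq\geq 2$. Moreover, if
$\hgt\fq\leq 2$, then $A_{\fq}$ is pure and equal to
$\Univ(R_{\fq},P_{\fq})$, by Corollary \ref{cor3.3}.
\end{rem}

The last result of this section describes a bialgebra along an orbit.
The first step of its proof produces a formal first integral of a
possibly singular foliation, and may be compared with Malgrange's
Frobenius theorem \cite{Mal}.

\begin{prop} \label{prop4.4}
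Let $R=k[[x_{1},\ldots,x_{d}]]$ be $A$-simple, and suppose that
$P=\Prim(A)$ has finite rank. Then the anchor of $P$ is surjective,
$P$ is free and $A$ is pure.
\end{prop}

\begin{proof}
Let $E$ be the fraction field of $R$, and denote extension of scalars
to $E$ by a subscript. Let $T=\Der_{k}(R)=\bigoplus R\partial_{i}$,
let $D=\Univ(R,T)=\bigoplus R\partial^{\gamma}$, and let
$F=\rho(P)_{E}\subset T_{E}$.

We first show that $F=T_{E}$. Suppose not, and consider the left
$D_{E}$-module
$$ W=D_{E}/D_{E}F\;, $$
with its generator $\xi$. Since $F$ is a Lie-Rinehart subalgebra of
$T_{E}$, Rinehart's theorem shows that the ordered monomials in a
basis of a complement of $F$ form an $E$-basis of $W$. In particular
$\dim_{E}W\geq 2$. The algebra $A_{E}=\Univ(E,P_{E})$ acts on $W$
through the anchor. Put
$$ M_{n}=\bigcap_{\hgt\fq\leq 1}(D_{(n)}\xi)_{\fq}\subset W\;. $$
This is the bidual of $D_{(n)}\xi$, so it is finitely generated over
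$R$. For $X\in\rho(P)$ and $v\in(D_{(n)})_{\fq}$ we have
$Xv\xi=[X,v]\xi$, and $[X,v]\in(D_{(n)})_{\fq}$. By Remark
\ref{rem4.3}, $A_{\fq}$ therefore preserves $(D_{(n)}\xi)_{\fq}$ if
$\hgt\fq\leq 1$, and so $M_{n}$ is an $A$-module. By Lemma
\ref{lem4.1}, the modules $M_{0}$ and $M_{n+1}/M_{n}$ are free. Hence
$M=\bigcup M_{n}$ is a free $R$-module, of rank at least $2$. It is
also a $D$-module, since $\partial_{i}M_{n}\subset M_{n+1}$.

Choose a non-zero $k$-linear map $\lambda\!:M\to k$ which vanishes on
$\fm M$ and on $\xi$. By the Leibniz rule, the Taylor series
$$ \tilde{\lambda}(m)=
   \sum_{\gamma}\lambda(\partial^{\gamma}m)\,x^{\gamma}/\gamma! $$
defines a non-zero $D$-linear map $\tilde{\lambda}\!:M\to R$. The
element $f=\tilde{\lambda}(\xi)$ lies in $\fm$ and is killed by
$\rho(P)$. So $f$ is central in $A_{E}$, the proper ideal $fR$ is
stable, and $f=0$. Thus $\tilde{\lambda}$ factors through the torsion
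module $M/D\xi$ and must vanish. This contradiction proves that
$F=T_{E}$.

It follows that the annihilator $I$ of $N=T/\rho(P)$ is non-zero. It
is preserved by $\rho(P)$, because
$$ X(r)Y=[X,rY]-r[X,Y]\in\rho(P) $$
for $X\in\rho(P)$, $r\in I$ and $Y\in T$. If $\hgt\fq\leq 2$, then
$A_{\fq}$ preserves $I_{\fq}$ by Remark \ref{rem4.3}. So
$R\cap I_{\fq}$ is a non-zero stable ideal, and equals $R$. This shows
that $N_{\fq}=0$ whenever $\hgt\fq\leq 2$.

Next, let $K\subset P$ be the kernel of the anchor. The bracket
$[X,Y]$ is linear over the base ring in $X$ when $\rho(Y)=0$, so it
makes $K_{E}$ a module over $A_{E}=\Univ(E,P_{E})$. For
$\hgt\fq\leq 1$, the subalgebra $A_{\fq}$ preserves $K_{\fq}$. Since
$K$ is the intersection of these $K_{\fq}$, it is an $A$-module, and
it is free by Lemma \ref{lem4.1}.

Suppose now that $N\neq 0$. Let $\fq$ be minimal in its support, with
residue field $\kappa$. Then $\hgt\fq\geq 3$. Over $R_{\fq}$ we have
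$\Ext^{1}(\kappa,P_{\fq})=0$ by Remark \ref{rem4.3}, and
$\Ext^{2}(\kappa,K_{\fq})=0$ because $K$ is free. Hence
$\Ext^{1}(\kappa,\rho(P)_{\fq})=0$. As $\Hom(\kappa,T_{\fq})=0$, we
get $\Hom(\kappa,N_{\fq})=0$, which is impossible for a non-zero
module of finite length. So the anchor is surjective and
$P\cong K\oplus T$ is free. Finally, $A$ is pure by Theorem
\ref{theo3.2}.
\end{proof}

\section{A Cartier-Milnor-Moore theorem over a regular ring}
\label{sec5}

We can now show that the phenomenon of Example \ref{ex1.2} is caused
by the singularities of the base. Assume that $R$ is a regular
noetherian $k$-algebra whose residue fields at maximal ideals have
finite transcendence degree over $k$. This covers the smooth
$k$-algebras, their localizations, and rings of formal or convergent
power series.

\begin{theo} \label{theo5.1}
Let $R$ be as above, and let $A$ be a cocomplete Rinehart bialgebra
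over $R$. If $A$ is projective and $\Prim(A)$ is finitely generated as
an $R$-module, then $\Prim(A)$ is projective, $A$ is graded
projective, and
$$ \beta_{A}\!:\Univ(R,\Prim(A))\to A $$
is an isomorphism of Rinehart bialgebras.
\end{theo}

If one regards $A$ as the algebra of distributions on a formal
groupoid, this is an analogue of Cartier's theorem that formal groups
in characteristic $0$ are smooth. Together with Theorem \ref{theo3.2},
it describes the Lie algebroids on a smooth affine variety:

\begin{cor} \label{cor5.2}
For $R$ as above, the functors $\Univ$ and $\Prim$ give an equivalence
between finitely generated projective Lie-Rinehart algebras and
cocomplete projective Rinehart bialgebras whose module of primitive
elements is finitely generated.
\end{cor}

\begin{proof}[Proof of Theorem \ref{theo5.1}]
Put $P=\Prim(A)$. By Theorem \ref{theo3.2}, we only have to show that
$P_{\fm}$ is free for every maximal ideal $\fm$.

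We first reduce to a power series ring. Let $k'$ be the subfield of
$\kappa=R/\fm$ generated by a transcendence basis over $k$. The ring
$R\ten_{k}k'$ is a localization of a polynomial ring over $R$ in
finitely many variables, and $A$ acts on it through the first factor.
Let $\hat{R}$ be its completion at the kernel of
$R\ten_{k}k'\to\kappa$. Then $\hat{R}$ is faithfully flat over
$R_{\fm}$, and $\hat{R}\cong\kappa[[x_{1},\ldots,x_{d}]]$ as a
$k'$-algebra. The field $\kappa$ is central in the $k'$-algebra
$A_{\hat{R}}$. Indeed, if $c\in\kappa$ has minimal polynomial $p$ over
$k'$, then in $A_{\hat{R}}^{\ast}$ we have
$$ 0=p(t(c))-p(c)=(t(c)-c)\,\varphi\;,\qquad
   \varphi(1)=p'(c)\neq 0\;. $$
So $t(c)=c$ by Lemma \ref{lem1.1}, and $ac=ca$ by (\ref{eq1}). Since
$\Prim(A_{\hat{R}})=\hat{R}\ten P$, we may replace $k$, $R$ and $A$ by
$\kappa$, $\hat{R}$ and $A_{\hat{R}}$.

From now on $R=k[[x_{1},\ldots,x_{d}]]$, with maximal ideal $\fm$ and
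fraction field $E$. Let $r$ be the rank of $P$. Let $\fp$ be the
largest proper stable ideal, and put $S=R/\fp$. By Proposition
\ref{prop4.2}, $S$ is a power series ring, so $\fp$ is prime.

We claim that $\Prim(A_{S})$ has rank $r$ over $S$. We may assume that
$\fp\neq 0$. The $\fp$-adic order on the regular local ring $R_{\fp}$
defines a discrete valuation of $E$, with valuation ring $O$. The
ideals $\fp^{n}R_{\fp}$ are stable. So for every non-zero $f\in R$ the
element $t(f)/f$ lies in $\Hom_{R}(A,O)$, and it is invertible there
by Lemma \ref{lem1.1}. For non-zero $f,h\in R$ with $f/h\in O$ we get
$$ t(f/h)=(f/h)\,(t(f)/f)\,(t(h)/h)^{-1}\in\Hom_{R}(A,O)\;. $$
Thus the action of $A$ on $E$ preserves $O$, and $A_{O}$ is a
cocomplete projective Rinehart bialgebra over $O$. By Remark
\ref{rem4.3} it is pure, and $\Prim(A_{O})$ is free of rank $r$. Let
$\ell$ be the residue field of $O$. It contains $S$, so it is flat
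over $S$, and
$$ \ell\ten_{S}\Prim(A_{S})=\Prim(\ell\ten A)
   =\ell\ten_{O}\Prim(A_{O})\;. $$
This proves the claim.

Since $S$ is $A_{S}$-simple, Proposition \ref{prop4.4} shows that
$A_{S}$ is pure and that $\Prim(A_{S})$ is free. Hence
$$ \dim_{k}\Prim(k\ten A)=\dim_{k}(k\ten_{S}\Prim(A_{S}))=r\;. $$
As $\bar{A}$ is free, there is an $R$-linear map
$\pi\!:\bar{A}\to R^{r}$ whose reduction modulo $\fm$ is injective on
$\Prim(k\ten A)$. The map of free modules
$$ (\pi,\delta)\!:\bar{A}\to R^{r}\oplus(\bar{A}\ten\bar{A}) $$
is then injective modulo $\fm$. Its restriction to each finitely
generated free summand is therefore split injective, and so it stays
injective after tensoring with any module.

Let $\fq$ be a prime of height at most $1$, with residue field
$\kappa(\fq)$. We have just seen that $1\ten\pi$ is injective on
$\Prim(\kappa(\fq)\ten A)$. This space equals $\kappa(\fq)\ten P$,
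because $A_{\fq}$ is pure. Thus $\pi\!:P_{\fq}\to R_{\fq}^{r}$ is a
map between free modules of rank $r$ which is injective modulo $\fq$,
and hence an isomorphism. Both $P$ and $R^{r}$ are the intersections
of their localizations at these primes, so $\pi\!:P\to R^{r}$ is an
isomorphism.
\end{proof}

\begin{rem} \label{rem5.3} \rm
By Example \ref{ex1.2}(2), regularity cannot be omitted from Theorem
\ref{theo5.1}, even for an integral affine curve. We do not know
whether the finiteness assumption on $\Prim(A)$ is necessary. In
dimension at most $2$, Corollary \ref{cor3.3} shows that $\beta_{A}$
is an isomorphism without it. Rings of smooth functions on manifolds
are covered by Theorem \ref{theo3.2}, but not by Theorem
\ref{theo5.1}.
\end{rem}

\appendix

\section{Singular power series} \label{secA}

The Bernstein-Sato polynomial of a non-zero holomorphic germ $g$ with
$g(0)=0$ equals $s+1$ only if $g$ is smooth; see Brian\c{c}on and
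Maisonobe \cite{BM}. In particular, if a germ $Q$ of a holomorphic
differential operator satisfies $Q(g^{s+1})=(s+1)g^{s}$, then
$dg(0)\neq 0$. In Section \ref{sec4} we needed this statement for
formal power series over $k$. We deduce it here by standard
reductions.

\begin{prop} \label{propA.1}
Let $B$ be a ring of formal power series over $k$ in finitely many
variables, and let $g$ be a non-zero element of the square of its
maximal ideal. Then there is no differential operator $Q$ on $B$ with
$Q(g^{n+1})=(n+1)g^{n}$ for all integers $n\geq 0$.
\end{prop}

\begin{proof}
Suppose that $Q$ exists. The ring $B/gB$ is not regular. Choose a
prime $\fq$ containing $g$ which is minimal such that $(B/gB)_{\fq}$
is not regular. Let $B'\cong K[[w_{1},\ldots,w_{e}]]$ be the
completion of $B_{\fq}$, with maximal ideal $\fn$. Then
$0\neq g\in\fn^{2}$, and since $B$ is excellent, $B'/gB'$ has an
isolated singularity. The operator $Q$ extends to $B'$. It need not be
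$K$-linear, and we regard it as a differential operator over $\QQ$.

Let $J$ be the ideal generated by the $\partial g/\partial w_{i}$. The
series $g$ vanishes on every formal arc on which $J$ vanishes, so it
lies in the radical of $J$. By the Jacobian criterion for power series
rings in characteristic $0$ \cite[Section 30]{Mat}, the ideal $J$ is
therefore $\fn$-primary.

We may now assume that $g$ is a polynomial, by Tougeron's argument for
finite determinacy \cite{Tou}, which runs as follows. Let $\nabla g$
be the column of partial derivatives. A truncation of $g$ of high
degree differs from $g$ by an element of $\fn J^{2}$, so it has the
form $g+\nabla g^{\top}H\,\nabla g$ for a matrix $H$ over $\fn$. Write
$$ g(w+\zeta)=g+\nabla g^{\top}\zeta+\zeta^{\top}q(w,\zeta)\,\zeta\;, $$
where $q$ is a matrix of power series. The equation
$\eta=H-\eta^{\top}q(w,\eta\nabla g)\,\eta$ can be solved for a matrix
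$\eta$ over $\fn$ by successive approximation. The substitution
$w\mapsto w+\eta\nabla g$ is then an automorphism of $B'$ which takes
$g$ to its truncation.

Let $K_{0}\subset K$ be the field generated over $\QQ$ by the
coefficients of $g$, and let $C$ be the localization of $K_{0}[w]$ at
the origin. This is a local ring of a smooth variety over $\QQ$. The
$w_{i}$ and a transcendence basis of $K_{0}$ are \'{e}tale coordinates
on it. In these coordinates, the restriction of $Q$ to $C$ is a finite
sum $\sum b_{\gamma}\partial^{\gamma}$ with $b_{\gamma}\in B'$. The
conditions
$$ \sum_{\gamma}b_{\gamma}\,\partial^{\gamma}(g^{n+1})=(n+1)g^{n}
   \qquad(n\geq 0) $$
are linear equations for the $b_{\gamma}$, with coefficients in $C$.
As $C$ is noetherian, they follow from finitely many of them. As $B'$
is faithfully flat over $C$, they have a solution in $C$.

This solution and the function $g$ are defined on a smooth affine
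variety over $\QQ$, on which the hypersurface $g=0$ is singular. After
division by $g^{n}$, both sides of the above equations are polynomials
in $n$, so the equation holds for an indeterminate exponent $s$.
Extending scalars to $\CC$ and taking germs at a singular point of the
hypersurface, we contradict the theorem quoted above.
\end{proof}

\end{document}
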